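\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bL{\mathbb{L}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[On causal couplings of Glauber dynamics]
{On causal couplings and strong solutions of Glauber dynamics at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At any temperature, two copies of the Glauber dynamics of the
Sherrington--Kirkpatrick model need exponential time to meet under every
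causal coupling. We prove this and find the optimal exponent to leading
order at high temperature. We also construct a rapidly mixing finite range
Ising model on the line whose stationary dynamics is not a strong solution
with respect to any noise.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is about the limits of the coupling method for frustrated
Ising models.

Let $V$ be a finite or countable set and let $J=(J^{xy})_{x,y\in V}$ be a
symmetric matrix with zero diagonal, bounded entries, and a bounded number
of nonzero entries in each row. For $\sigma\in\{-1,1\}^{V}$ put
$$
h^{x}(\sigma)=\sum_{y}J^{xy}\sigma^{y},\qquad
c^{x}(\sigma)=\tfrac12\big(1-\sigma^{x}\tanh h^{x}(\sigma)\big).
$$
The Glauber (heat bath) dynamics is the solution of
\begin{equation}\label{1.1}
d\sigma^{x}_{t}=-2\sigma^{x}_{t-}\int_{0}^{1}
I_{u<c^{x}(\sigma_{t-})}\,\pi^{x}(dt,du),\qquad x\in V,
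\end{equation}
where $\pi^{x}$ are independent Poisson measures with Lebesgue intensity.

Suppose that this process forgets its initial state quickly. We ask two
questions. Can two copies be run together, without looking into the
future, so that they meet quickly? Such couplings are called causal.
And can the stationary process be obtained as a strong solution, that is,
as a nonanticipating function of the noise, either in \eqref{1.1} or in
any other representation?

Both answers are positive under Dobrushin's condition (see \cite{Li}) and,
by monotonicity, for ferromagnets. The latter fact underlies the coupling
from the past of J.~Propp and D.~Wilson \cite{PW}. M.~Dyer, A.~Sinclair,
E.~Vigoda, and D.~Weitz \cite{DSVW} used couplings to derive optimal
mixing from strong spatial mixing, for the single site dynamics of
monotone lattice systems and for block dynamics of general ones. For the
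single site dynamics of general systems one relies instead on logarithmic
Sobolev inequalities (\cite{SZ}).

In the Sherrington--Kirkpatrick (SK) model with $N$ spins, Dobrushin's
condition only covers inverse temperatures $\beta=O(N^{-1/2})$. Polynomial
mixing for $\beta<1/4$ was proved by R.~Eldan, F.~Koehler, and
O.~Zeitouni \cite{EKZ}. The optimal order of the mixing time in that range
was obtained in \cite{AJKPV} and was extended to $\beta<1/2$ by
S.~Wang \cite{Wa}. The preprint \cite{OA} gives a spectral gap of order
one for all $\beta<1$. None of these proofs consists in making two copies
of the dynamics meet. For large $\beta$ the mixing itself is exponentially
slow (M.~Sellke \cite{Se}).

Physicists have known since the work of B.~Derrida and G.~Weisbuch
\cite{DW} that two copies of a spin glass driven by the same noise may
stay apart in the paramagnetic phase. This is called damage spreading.
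E.~Bernard, C.~Chanal, and W.~Krauth \cite{BCK} found numerically that the
temperature at which it sets in depends on the algorithm and the coupling
(see also \cite{HK}). L.~P\'eron and L.~Budzynski \cite{PB} recently
proposed looking for other couplings as a way to improve perfect sampling
of spin glasses. These works leave open whether damage spreading can
always be removed by a better causal coupling. We show that it cannot.

The closest rigorous results known to us are the following two.
V.S.~Anil Kumar and H.~Ramesh \cite{KR} proved that, on certain graphs,
every Markovian coupling of the rapidly mixing Jerrum--Sinclair chain on
matchings takes exponential time. J.~B\'erard \cite{Be} constructed an
ergodic probabilistic cellular automaton that has no successful coupling
made of i.i.d. local update functions. Our results concern the ordinary
Glauber dynamics of Ising models and cover all causal couplings. For the
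SK model we also identify the best such coupling to leading exponential
order.

The second question goes back to B.~Tsirelson's equation \cite{Ts} and to
A.~Vershik's nonstandard filtrations \cite{Ve}. Its connection with
couplings is explained in \cite{ES}. P.~Lanthier and T.~de la Rue
\cite{LR} answered it positively for some noisy cellular automata. We
show that the answer can be negative for a reversible one-dimensional
spin system with finite range and strictly positive rates.

As in \cite{KR}, we follow the number $k$ of disagreements. A causal
coupling cannot make disagreements appear more slowly, or disappear
faster, than the two marginal dynamics allow, and it can change at most
two of them at a time. In the SK model $k$ disagreements shift a typical
local field by about $\beta\sqrt{k/N}$. This square root response appears
in Derrida's study \cite{De} of asymmetric models. It turns out to hold
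simultaneously for all positions and signs of the disagreements. Hence
they are created at a rate of order $\beta\sqrt{Nk}$, which exceeds $k$
until $k$ is of order $\beta^{2}N$. The price of crossing this barrier is
computed with a convex function of $k$.

A few words on notation. Upper indices $x,y$ refer to sites. The Euclidean
norm and scalar product are written $|\cdot|$ and
$\langle\cdot,\cdot\rangle$, and $\|\cdot\|$ is the corresponding operator
norm. The transpose of $A$ is $A^{*}$. The letter $C$ stands for absolute
constants.

\section{Setting and main results}\label{s2}

\begin{definition}\label{d2.1}
Let $\sigma_{t}$ be a $\{-1,1\}^{V}$-valued process with right-continuous
piecewise constant coordinates, adapted to a filtration $\{\cF_{t}\}$. We
call it a {\em Glauber dynamics relative to\/} $\{\cF_{t}\}$ if (a.s.) no
two coordinates jump at the same time and, for each $x$, the process
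counting the jumps of $\sigma^{x}$ has $\cF_{t}$-intensity
$c^{x}(\sigma_{t-})$. A {\em causal coupling\/} is a pair
$(\sigma_{t},\eta_{t})$ of Glauber dynamics relative to one and the same
filtration. Its meeting time is
$\tau=\inf\{t\geq0:\sigma_{t}=\eta_{t}\}$.
\end{definition}

Passing to the usual augmentation of the filtration does not affect this
definition. A causal coupling may depend on $J$, on the whole past, and on
additional randomness. It may also tie a flip at one site in $\sigma$ to a
flip at another site in $\eta$.

\begin{definition}\label{d2.2}
A Glauber dynamics $\sigma_{t}$, $t\in\bR$, is called {\em strong\/} if it
is a Glauber dynamics relative to the completed filtration
$\cF^{\xi}_{t}=\sigma(\xi_{r}-\xi_{s}:s\leq r\leq t)$ of some c\`adl\`ag
$\bR^{\mathbb N}$-valued process $\xi_{t}$, $t\in\bR$, with independent
increments.
\end{definition}

Thus the noise $\xi$ may consist of countably many Poisson measures and
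Wiener processes, and it may be used in any way.

In the SK model $V=\{1,...,N\}$ and the entries $J^{xy}$, $x<y$, are
independent $\mathcal N(0,\beta^{2}/N)$ variables. The Gibbs measure $\mu$
is proportional to $\exp(\langle\sigma,J\sigma\rangle/2)$. The words
``for typical $J$'' mean ``on a set of matrices whose probability tends to
one as $N\to\infty$''. The symbols $P$ and $E$ refer to the dynamics with
$J$ fixed.

\begin{theorem}\label{t1}
For every $\beta>0$ there is $c=c(\beta)>0$ such that the following holds
in the SK model for typical $J$. For any causal coupling in which
$\sigma_{0}$ and $\eta_{0}$ differ at $N/4$ or more sites,
$$
P(\tau\leq t)\leq te^{-cN},\qquad t>0 .
$$
\end{theorem}

Let $T_{N}$ be the infimum of those $t$ for which there is a causal
coupling with $P(\tau\leq t)\geq1/2$, in which $\sigma_{0},\eta_{0}$ are
independent with law $\mu$.

\begin{theorem}\label{t2}
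For every $\theta>0$ there is $\beta_{0}>0$ such that, for each
$\beta\in(0,\beta_{0}]$ and typical $J$,
$$
(1-\theta)\frac{\beta^{2}N}{2\pi}\leq\log T_{N}
\leq(1+\theta)\frac{\beta^{2}N}{2\pi}.
$$
The upper bound is attained by a Markovian coupling.
\end{theorem}

The proofs of these two theorems occupy Section \ref{s4}.

Next let $V=\bZ\times\{1,...,n\}$, and call $V_{i}=\{i\}\times\{1,...,n\}$
the $i$th layer. We consider matrices $J$ that connect only adjacent
layers and are invariant under the shift by two layers. Listing the sites
in lexicographic order turns such a $J$ into a periodic finite range
interaction on $\bZ$. It therefore has only one Gibbs measure $\mu$, which
is reversible for \eqref{1.1} and invariant under $\sigma\to-\sigma$ (see
Chapter IV of \cite{Li}). Write $K^{i}_{t}$ for the number of sites of
$V_{i}$ at which $\sigma_{t}$ and $\eta_{t}$ differ.

\begin{theorem}\label{t3}
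For every $\beta\in(0,1/20]$ there are $n$, $\alpha>0$, and a matrix $J$ of
this kind with $\|J\|\leq6\beta$ such that:

(i) for any causal coupling with $\eta_{0}=-\sigma_{0}$,
$$
P(K^{i}_{T}\geq\alpha n)\geq1/2,\qquad i\in\bZ,\quad T=1,2,...;
$$

(ii) if $J$ is restricted to $V_{1}\cup...\cup V_{L}$, $L\geq2$, then for
any causal coupling with $\eta_{0}=-\sigma_{0}$,
$$
P(\tau\leq T)\leq(8T+1)4^{2-L},\qquad T=1,2,...;
$$

(iii) the stationary Glauber dynamics with marginal law $\mu$ is not
strong.
\end{theorem}

We prove Theorem \ref{t3} in Section \ref{s5}.

\begin{remark}
Suppose that $V$ is finite and the spectrum of $J$ lies in an interval of
length $\ell<1$. Then the spectral gap of \eqref{1.1} is at least $1-\ell$
by \cite{EKZ}. By \cite{AJKPV} the mixing time is $O(\log|V|)$, that is,
$O(|V|\log|V|)$ updates. Hence the systems in Theorem \ref{t3}~(ii) mix
in time $O(\log L)$, and their gaps are at least $1-12\beta$, whereas the
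gap for independent spins is $1$. The SK model mixes in time $O(\log N)$
for small $\beta$, and by \cite{OA} it mixes in polynomial time for all
$\beta<1$. So Theorem \ref{t1} separates mixing from causal coupling in
the whole high temperature phase. These results are not used in our
proofs.
\end{remark}

\begin{remark}
A step by step coupling of the discrete time chain becomes a causal
coupling when it is run at the jump times of a Poisson process of rate
$|V|$. Our lower bounds therefore apply to it, and in particular to
coupling from the past with any i.i.d. random maps that realize one
update each. Causality cannot be dropped, because the maximal coupling of
D.~Griffeath \cite{Gr} meets within the mixing time.
\end{remark}

\begin{remark}
On a half line and with given initial data, equation \eqref{1.1} has a
unique strong solution. As in Tsirelson's example, the obstruction in
Theorem \ref{t3}~(iii) lies in the remote past. Our example needs a large
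$n$. We prove nothing about the nearest neighbor spin glasses in
dimensions two and three that are studied numerically in \cite{DW} and
\cite{BCK}.
\end{remark}

\section{Auxiliary results}\label{s3}

For a pair of configurations $\sigma,\eta$ put
$$
v=(\sigma-\eta)/2,\qquad D^{x}=|v^{x}|,\qquad
g^{x}=\tfrac12|\tanh h^{x}(\sigma)-\tanh h^{x}(\eta)| .
$$
By the mean value theorem,
\begin{equation}\label{3.1}
\tfrac12\big(\tanh h^{x}(\sigma)-\tanh h^{x}(\eta)\big)
=\vartheta^{x}(Jv)^{x},
\end{equation}
where $\vartheta^{x}$ is the value of $\sech^{2}$ at a point between
$h^{x}(\sigma)$ and $h^{x}(\eta)$. Also,
\begin{equation}\label{3.2}
\begin{aligned}
|c^{x}(\sigma)-c^{x}(\eta)|&=g^{x}\quad\text{if }D^{x}=0,\\
|c^{x}(\sigma)+c^{x}(\eta)-1|&=g^{x}\quad\text{if }D^{x}=1.
\end{aligned}
\end{equation}
For a finite $\Lambda\subset V$ define
$$
K=\sum_{x\in\Lambda}D^{x},\qquad
\lambda=\sum_{x\in\Lambda}(1-D^{x})g^{x},\qquad
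\delta=\sum_{x\in\Lambda}D^{x}\big(c^{x}(\sigma)+c^{x}(\eta)\big).
$$
Note that $\delta\leq2K$. When $V$ is finite we take $\Lambda=V$, unless
we say otherwise. A lower index $t$ means evaluation at
$(\sigma_{t},\eta_{t})$.

\begin{lemma}\label{l3.1}
Take any causal coupling and let $U^{x}_{t}$ count the jumps of
$D^{x}_{t}$. Then at most two of the $U^{x}$ jump at any given time, and
$U^{x}$ has an intensity $u^{x}_{t}$ with
\begin{equation}\label{3.3}
|c^{x}(\sigma_{t-})-c^{x}(\eta_{t-})|\leq u^{x}_{t}\leq
c^{x}(\sigma_{t-})+c^{x}(\eta_{t-})\leq2 .
\end{equation}
Moreover, let $\phi$ be convex and nonincreasing on $\{-1,0,1,...\}$, and
set
$$
\cG\phi=\tfrac12\delta\,\big[\phi(K-2)-\phi(K)\big]
-\tfrac12\lambda\,\big[\phi(K)-\phi(K+2)\big],
$$
with the first term omitted if $K=0$. Then
$\phi(K_{t})-\int_{0}^{t}(\cG\phi)_{s}\,ds$ is a supermartingale.
\end{lemma}

Proof. The first assertion holds because each copy flips one spin at a
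time. Consider the process counting the simultaneous jumps of $\sigma^{x}$
and $\eta^{x}$. Its increments are dominated by those of either of the two
jump counts, so it has an intensity $s^{x}$ with
$0\leq s^{x}\leq c^{x}(\sigma)\wedge c^{x}(\eta)$. Then
$u^{x}=c^{x}(\sigma)+c^{x}(\eta)-2s^{x}$, which gives \eqref{3.3}.

For $e_{1},e_{2}\in\{0,\pm1\}$, convexity yields
$$
\phi(K+e_{1}+e_{2})-\phi(K)\leq\tfrac12\sum_{i=1}^{2}
\big[\phi(K+2e_{i})-\phi(K)\big].
$$
Hence, pathwise,
$$
d\phi(K_{t})\leq\tfrac12\sum_{x\in\Lambda}
\big[\phi\big(K_{t-}+2(1-2D^{x}_{t-})\big)-\phi(K_{t-})\big]\,dU^{x}_{t}.
$$
The bracket is nonnegative if $D^{x}_{t-}=1$ and nonpositive otherwise. We
use the upper bound in \eqref{3.3} in the first case, and the lower bound
together with \eqref{3.2} in the second. This proves the lemma.\qed

\begin{lemma}\label{l3.2}
Let $V$ be finite and let $m\geq4$ be an integer. Suppose that
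$\delta\leq\lambda\sqrt{K/m}$ for all pairs of configurations with
$1\leq K\leq m$. Then for any causal coupling
$$
P(K_{0}\geq m,\ \tau\leq t)\leq Cm^{2}e^{-m/4}t .
$$
\end{lemma}

Proof. Put
$$
w_{j}=\Big(\frac{(j+1)!}{m^{j+1}}\Big)^{1/4}\quad(-1\leq j\leq m-1),
\qquad w_{j}=0\quad(j\geq m),
$$
and $\phi(k)=\sum_{j\geq k}w_{j}$. The sequence $w_{j}$ is nonnegative and
nonincreasing, so $\phi$ is convex and nonincreasing. If $K=k\geq1$, then
$$
2\cG\phi=\delta(w_{k-2}+w_{k-1})-\lambda(w_{k}+w_{k+1}).
$$
For $1\leq k\leq m-2$ and $j\in\{k,k+1\}$ we have
$$
w_{j}/w_{j-2}=\big(j(j+1)/m^{2}\big)^{1/4}\geq\sqrt{k/m},
$$
whence $\cG\phi\leq0$. For $k\geq m+2$ we have $\cG\phi=0$. For the three
remaining values of $k$, Stirling's formula gives
$$
\cG\phi\leq2(m+1)w_{m-3}\leq Cm^{9/8}e^{-m/4}.
$$
Finally, $\phi(K_{0})=0$ on $\{K_{0}\geq m\}$ and
$\phi(0)\geq w_{0}=m^{-1/4}$. It remains to stop the supermartingale of
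Lemma \ref{l3.1} at $\tau\wedge t$. The lemma is proved.\qed

In the rest of this section $J$ is the SK matrix and
$$
\kappa=2\beta^{2}N/\pi,\qquad\text{so that}\qquad
\beta\sqrt{Nk}\leq1.26\sqrt{\kappa k}.
$$
Let $S_{k}$ be the set of $v\in\{0,\pm1\}^{N}$ with exactly $k$ nonzero
entries. Given $\ve\in(0,1/4]$, fix $\alpha=\alpha(\ve)\in(0,\ve/2]$ so
small that
\begin{equation}\label{3.4}
\sum_{k\leq\alpha N}|S_{k}|\leq(2e/\alpha)^{\alpha N}\leq e^{\ve^{2}N/100}.
\end{equation}

\begin{lemma}\label{l3.3}
For typical $J$ we have $\|J\|\leq3\beta$ and, for all
$1\leq k\leq\alpha N$ and $v\in S_{k}$,
\begin{equation}\label{3.5}
(1-\ve)\sqrt{\kappa k}\leq\sum_{x:v^{x}=0}|(Jv)^{x}|
\leq(1+\ve)\sqrt{\kappa k}.
\end{equation}
\end{lemma}

Proof. It is classical that $\|J\|\to2\beta$ in probability. For fixed
$v\in S_{k}$, the variables $(Jv)^{x}$ with $v^{x}=0$ involve disjoint sets
of entries of $J$. So the sum in \eqref{3.5} equals $\beta\sqrt{k/N}\,Y$,
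where $Y$ is the sum of the moduli of $N-k$ independent standard normal
variables. Inequality \eqref{3.5} says that $Y$ differs from
$N\sqrt{2/\pi}$ by at most $\ve N\sqrt{2/\pi}$. The mean of $Y$ is
$(N-k)\sqrt{2/\pi}$, where $k\leq\ve N/2$, and $Y$ is a
$\sqrt N$-Lipschitz function of the normal variables. By Gaussian
concentration, \eqref{3.5} fails with probability at most
$2e^{-\ve^{2}N/(4\pi)}$. We sum this over $v$ using \eqref{3.4}. The lemma
is proved.\qed

\begin{lemma}\label{l3.4}
Let $J$ have the properties listed in Lemma \ref{l3.3}, and let
$\sigma,\eta$ differ at $k\geq1$ sites. Then
\begin{equation}\label{3.6}
|\delta-k|\leq\sum_{x}D^{x}|(Jv)^{x}|\leq3\beta k,\qquad
\lambda\leq4\sqrt{\kappa k},
\end{equation}
\begin{equation}\label{3.7}
\sum_{x}(1-\vartheta^{x})|(Jv)^{x}|\leq23\beta\sqrt{\kappa k}.
\end{equation}
If, in addition, $k\leq\alpha N$, then
\begin{equation}\label{3.8}
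(1-\ve-23\beta)\sqrt{\kappa k}\leq\lambda\leq(1+\ve)\sqrt{\kappa k},
\qquad
\lambda\geq\tfrac12\sech^{2}(80\beta)\sqrt{\kappa k}.
\end{equation}
\end{lemma}

Proof. We have $|Jv|\leq3\beta\sqrt k$ and
$|J\sigma|,|J\eta|\leq3\beta\sqrt N$. The estimates \eqref{3.6} follow
from \eqref{3.1}, \eqref{3.2}, and the Cauchy--Schwarz inequality. Since
$1-\sech^{2}a\leq|a|$, we have
$1-\vartheta^{x}\leq|h^{x}(\sigma)|+|h^{x}(\eta)|$. So the sum in
\eqref{3.7} is at most $18\beta^{2}\sqrt{Nk}$. This proves \eqref{3.7}
and, in view of \eqref{3.5}, the first part of \eqref{3.8}.

There are at most $18N/80^{2}$ sites at which
$|h^{x}(\sigma)|\vee|h^{x}(\eta)|>80\beta$. They contribute at most
$$
\big(\sqrt{18N}/80\big)\,3\beta\sqrt k\leq\tfrac14\sqrt{\kappa k}
$$
to the sum in \eqref{3.5}. At all other sites
$\vartheta^{x}\geq\sech^{2}(80\beta)$. Since $\ve\leq1/4$, the second part
of \eqref{3.8} follows. The lemma is proved.\qed

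\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}

{\bf Proof of Theorem \ref{t1}}. Take $\ve=1/4$ and let $m$ be the integer
part of
$$
\min\big(\alpha N,\ \kappa\sech^{4}(80\beta)/16\big).
$$
For $1\leq K\leq m$, the second part of \eqref{3.8} gives
$\lambda\sqrt{K/m}\geq2K\geq\delta$. Since $m\leq N/4$ and $m$ grows
linearly with $N$, the result follows from Lemma \ref{l3.2}.\qed

\medskip
{\bf Proof of Theorem \ref{t2}}. Fix $\ve\in(0,10^{-4}]$. Let $\beta$ be so
small that
$$
\beta\leq\ve^{2}/200,\qquad 64\kappa\leq\alpha N .
$$
Let $J$ be as in Lemma \ref{l3.3}, and let $N$ be large in terms of $\ve$
and $\beta$. Since $\kappa/4=\beta^{2}N/(2\pi)$ and $\ve$ is arbitrary, it
suffices to show that
\begin{equation}\label{4.1}
(1-7\ve)\kappa/4\leq\log T_{N}\leq(1+22\sqrt\ve)\kappa/4 .
\end{equation}
The partition function is at least $2^{N}$ by Jensen's inequality.
Therefore
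\begin{equation}\label{4.2}
\mu(\sigma)\leq e^{3\beta N/2}\,2^{-N}.
\end{equation}

{\em Step 1: the lower bound\/}. Let $m$ be the integer part of
$(1-6\ve)\kappa$. For $1\leq K\leq m$, \eqref{3.6} and \eqref{3.8} give
$$
\lambda\sqrt{K/m}\geq(1-2\ve)(1-6\ve)^{-1/2}K\geq(1+\ve)K\geq\delta .
$$
By \eqref{4.2} and Hoeffding's inequality,
$$
P(K_{0}<m)\leq P(K_{0}\leq N/4)\leq e^{3\beta N/2-N/8}.
$$
Lemma \ref{l3.2} now yields the first inequality in \eqref{4.1}.

{\em Step 2: the coupling\/}. Let the current state be $(\sigma,\eta)$. At
each site with $D^{x}=0$ we flip both spins together at rate
$c^{x}(\sigma)\wedge c^{x}(\eta)$. Denote by $p^{x}$ and $q^{x}$ the flip
rates of $\sigma^{x}$ and $\eta^{x}$ that are still unused. Thus
$p^{x}q^{x}=0$ and $p^{x}+q^{x}=g^{x}$ if $D^{x}=0$, while
$p^{x}=c^{x}(\sigma)$ and $q^{x}=c^{x}(\eta)$ if $D^{x}=1$.

For $i=0,1$ let $\bar p_{i},\bar q_{i}$ be the sums of $p^{x},q^{x}$ over
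$\{x:D^{x}=i\}$. For any two distinct sites $x,y$ of this set we flip
$\sigma^{x}$ and $\eta^{y}$ together at rate
$p^{x}q^{y}/(\bar p_{i}\vee\bar q_{i})$, where $0/0=0$. This uses at most
$p^{x}$ of the rate of $\sigma^{x}$ and at most $q^{y}$ of the rate of
$\eta^{y}$. What remains of the rates is spent on single flips. We obtain
a Markovian coupling, and we denote its generator by $\cL$.

Let $b_{1},b_{2},d_{1},d_{2}$ be the rates at which $K$ changes by
$+1,+2,-1,-2$. Then $b_{1}+2b_{2}=\lambda$, $d_{1}+2d_{2}=\delta$, and
\begin{equation}\label{4.3}
b_{1}+b_{2}=\bar p_{0}\vee\bar q_{0}
=\tfrac12\big(\lambda+|\bar p_{0}-\bar q_{0}|\big),\qquad
d_{2}\geq\bar p_{1}\wedge\bar q_{1}-1 .
\end{equation}
The last inequality holds because the omitted diagonal terms satisfy
$\sum_{x}D^{x}p^{x}q^{x}\leq\bar p_{1}$.

{\em Step 3: almost all jumps are double\/}. Let $\cR$ be the set of
$\sigma$ such that $|\langle\sigma,Jv\rangle|\leq\ve\sqrt{\kappa k}$ for
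all $1\leq k\leq\alpha N$ and $v\in S_{k}$. Since
$|Jv|\leq3\beta\sqrt k$, each of these inequalities fails with probability
at most $2e^{-\ve^{2}N/(9\pi)}$ under the uniform measure. By \eqref{3.4}
and \eqref{4.2},
$$
\mu(\cR^{c})\leq2e^{-\ve^{2}N/60}.
$$
Let $\zeta$ be the first time at which $\sigma_{t}\notin\cR$ or
$\eta_{t}\notin\cR$. Each copy is stationary and reversible, so the mean
number of its jumps into $\cR^{c}$ before time $t$ is at most
$Nt\mu(\cR^{c})$. Hence
\begin{equation}\label{4.4}
P(\zeta\leq e^{\kappa})\leq2(1+Ne^{\kappa})\mu(\cR^{c})\leq1/4 .
\end{equation}

Suppose that $\sigma,\eta\in\cR$ and $K=k\in[\ve\kappa,64\kappa]$. By
\eqref{3.1},
$$
\bar p_{0}-\bar q_{0}=-\sum_{x:D^{x}=0}\sigma^{x}\vartheta^{x}(Jv)^{x}.
$$
Comparing this sum with $\langle\sigma,Jv\rangle$ by means of \eqref{3.6}
and \eqref{3.7}, we get
$$
|\bar p_{0}-\bar q_{0}|\leq\ve\sqrt{\kappa k}+3\beta k
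+23\beta\sqrt{\kappa k}\leq2\ve\sqrt{\kappa k}.
$$
Next, $\sum_{x}D^{x}|h^{x}(\sigma)|=\langle\sigma,Jv'\rangle$ for a
suitable $v'\in S_{k}$. Therefore
$$
|\bar p_{1}-k/2|\leq\tfrac12\ve\sqrt{\kappa k}\leq\tfrac12\sqrt\ve\,k,
$$
and the same is true of $\bar q_{1}$. Now \eqref{4.3} and \eqref{3.8}
show that
\begin{equation}\label{4.5}
b_{1}+b_{2}\leq\tfrac12(1+3\ve)\sqrt{\kappa k},\qquad
d_{2}\geq\tfrac12(1-2\sqrt\ve)k .
\end{equation}

{\em Step 4: a Lyapunov function\/}. Put $M=(1+20\sqrt\ve)\kappa$ and
$$
\rho_{j}=M/j\quad(1\leq j<\ve\kappa),\qquad
\rho_{j}=1\vee(M/j)^{1/4}\quad(j\geq\ve\kappa),
$$
$$
a_{j}=\prod_{i\geq j}\rho_{i},\qquad \psi(k)=a_{1}+...+a_{k}.
$$
The sequence $a_{j}$ is nonincreasing and $a_{j}\geq1$. For $K=k\geq1$,
\begin{align*}
\cL\psi(K)&=b_{1}a_{k+1}+b_{2}(a_{k+1}+a_{k+2})
-d_{1}a_{k}-d_{2}(a_{k-1}+a_{k})\\
&\leq\lambda a_{k+1}-\delta a_{k},
\end{align*}
where the term with $d_{2}$ is absent if $k=1$. We claim that
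$\cL\psi(K)\leq-1/4$ whenever $\sigma,\eta\in\cR$.

By \eqref{3.6} we always have $\delta\geq3k/4$. If $k>64\kappa$, then
$\lambda\leq k/2$. If $k<\ve\kappa$, then
$$
\lambda a_{k+1}=\lambda a_{k}k/M\leq4\sqrt\ve\,ka_{k}\leq ka_{k}/2 .
$$
The claim follows in both cases. In the remaining case we use the
inequality $\rho_{j}\geq(M/j)^{1/4}$, valid for all $j$, to get
$$
a_{k+1}+a_{k+2}\leq\sqrt{(k+1)/M}\,(a_{k-1}+a_{k}).
$$
By \eqref{4.5},
$$
\cL\psi(K)\leq\frac k2(a_{k-1}+a_{k})
\Big[(1+3\ve)\sqrt{\frac{(k+1)\kappa}{kM}}-1+2\sqrt\ve\Big].
$$
For large $N$ the bracket is at most
$(1+4\ve)(1-5\sqrt\ve)-1+2\sqrt\ve\leq-\sqrt\ve$. Hence
$\cL\psi(K)\leq-\sqrt\ve\,k\leq-1/4$, as claimed.

It follows that $E(\tau\wedge\zeta)\leq4\psi(N)\leq4Na_{1}$. For
$0<r\leq M$ we have $\sum_{1\leq j\leq r}\log(M/j)\leq r\log(eM/r)$, so
that
$$
\log a_{1}\leq M/4+\ve\kappa\log(4/\ve)\leq(1+21\sqrt\ve)\kappa/4 .
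$$
For $t=16Na_{1}$ we have $t\leq e^{\kappa}$ and, by \eqref{4.4},
$$
P(\tau>t)\leq P(\tau\wedge\zeta>t)+P(\zeta\leq t)\leq1/2 .
$$
This gives the second inequality in \eqref{4.1}. The theorem is
proved.\qed

\section{Proof of Theorem \ref{t3}}\label{s5}

Fix $\beta\in(0,1/20]$ and set
$$
\gamma=\beta/8000,\qquad\alpha=\gamma^{2}/800 .
$$
Given $n\times n$ matrices $A$ and $B$, let the block of $J$ with rows in
$V_{i}$ and columns in $V_{i+1}$ be $A$ for even $i$ and $B$ for odd $i$.
We write $K^{i},\lambda^{i},\delta^{i}$ for the quantities of Section
\ref{s3} with $\Lambda=V_{i}$. The three lemmas below apply both to the
infinite system and to its restriction to $L$ layers. In the latter case
the spins of the missing layers are read as zeros.

\begin{lemma}\label{l5.1}
For every large $n$ one can choose $A,B$ so that $\|J\|\leq6\beta$ and, for
all pairs of configurations,
\begin{equation}\label{5.1}
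\lambda^{j}\geq\gamma\sqrt{nK^{i}}\qquad\text{whenever}\quad
|i-j|=1,\quad K^{j}\leq n/8 .
\end{equation}
\end{lemma}

Proof. Let all entries of $A$ and $B$ be independent
$\mathcal N(0,\beta^{2}/n)$ variables. With probability tending to one,
$\|A\|,\|B\|\leq3\beta$. Then $\|J\|\leq6\beta$, and the vector of fields
in any layer has length at most $6\beta\sqrt n$. So for any configuration
each layer has at most $36\beta^{2}n\leq n/8$ sites with $|h^{x}|>1$.

The restriction of $Jv$ to $V_{j}$ equals $Ww$. Here $w\in\{0,\pm1\}^{2n}$
is the restriction of $v$ to $V_{j-1}\cup V_{j+1}$, and $W$ is one of the
$n\times2n$ matrices $(B^{*},A)$, $(A^{*},B)$. If $w$ has $k\geq1$ nonzero
entries, the coordinates of $Ww$ are independent
$\mathcal N(0,\beta^{2}k/n)$ variables. The probability that $n/2$ or more
of them are less than $\beta\sqrt{k/n}/400$ in modulus does not exceed
$2^{n}400^{-n/2}=10^{-n}$. There are at most $2\cdot9^{n}$ pairs $(W,w)$.
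Hence, for large $n$, we can fix $A,B$ for which this happens for no pair
and the bounds on the norms hold.

In the situation of \eqref{5.1} we have $k\geq K^{i}$. Thus at least $n/2$
sites of $V_{j}$ satisfy $|(Jv)^{x}|\geq\beta\sqrt{K^{i}/n}/400$. Discard
those at which $D^{x}=1$, or $|h^{x}(\sigma)|>1$, or $|h^{x}(\eta)|>1$. At
least $n/8$ sites remain, and at each of them
$\vartheta^{x}\geq\sech^{2}1\geq0.4$. By \eqref{3.1} this gives
\eqref{5.1}. The lemma is proved.\qed

Take any causal coupling and put $y^{i}_{t}=K^{i}_{t}/n$. By Lemma
\ref{l3.1},
\begin{equation}\label{5.2}
dy^{i}_{t}=f^{i}_{t}\,dt+dM^{i}_{t},\qquad
f^{i}_{t}\geq\lambda^{i}_{t}/n-2y^{i}_{t},
\end{equation}
where $M^{i}$ is the martingale
$$
M^{i}_{t}=\frac1n\sum_{x\in V_{i}}\int_{0}^{t}(1-2D^{x}_{s-})
(dU^{x}_{s}-u^{x}_{s}\,ds).
$$
For $l=0,1,...$ let $I_{l}=[l/8,(l+1)/8]$. We call the point $(i,l)$
{\em bad\/} if
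$$
\sup_{t\in I_{l}}|M^{i}_{t}-M^{i}_{l/8}|>\alpha/8 .
$$
A coupling can make these events dependent even for distant points.
Nevertheless, the following bound holds.

\begin{lemma}\label{l5.2}
The probability that $r$ given distinct points are all bad is at most
$q^{r}$, where $q=2e^{-\alpha^{2}n/128}$.
\end{lemma}

Proof. For each of the given points, consider the martingale
$n(M^{i}_{t}-M^{i}_{l/8})$. We set it equal to zero before $I_{l}$, and we
stop it when its modulus exceeds $\alpha n/8$ or when $I_{l}$ ends. If all
the points are bad, then for one of the $2^{r}$ choices of signs the
signed sum $Z$ of these martingales satisfies
$Z_{\infty}\geq\alpha nr/8$.

For fixed signs,
$$
Z_{t}=\sum_{x}\int_{0}^{t}H^{x}_{s}(dU^{x}_{s}-u^{x}_{s}\,ds),\qquad
\sum_{x}\int_{0}^{\infty}|H^{x}_{s}|\,ds\leq nr/8,
$$
with predictable $H^{x}\in\{0,\pm1\}$. At most two of the $U^{x}$ jump
together. Hence $|\Delta Z|\leq2$ and
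$(\Delta Z)^{2}\leq2\sum_{x}|H^{x}|\Delta U^{x}$, so that
$\langle Z\rangle_{\infty}\leq nr/2$ by \eqref{3.3}. We use the following
form of Bernstein's inequality (Lemma 2.1 of \cite{vG}): a martingale with
$Z_{0}=0$, $|\Delta Z|\leq b$, and $\langle Z\rangle_{\infty}\leq s$
satisfies
$$
P(Z_{\infty}\geq a)\leq\exp\big(-a^{2}/(2s+2ab)\big).
$$
For $a=\alpha nr/8$, $b=2$, and $s=nr/2$, the right-hand side is at most
$e^{-\alpha^{2}nr/128}$. The lemma is proved.\qed

We call $(i,l)$ {\em occupied\/} if $y^{i}_{l/8}\geq\alpha$, and
{\em vacant\/} otherwise.

\begin{lemma}\label{l5.3}
Let $|i-j|=1$. If $(i,l)$ is occupied and neither $(i,l)$ nor $(j,l)$ is
bad, then $(j,l+1)$ is occupied.
\end{lemma}

Proof. The oscillations of $M^{i}$ and $M^{j}$ on $I_{l}$ are at most
$\alpha/4$. Suppose that $y^{i}_{t}<\alpha$ for some $t\in I_{l}$. We
integrate \eqref{5.2} from the last jump before $t$ (inclusive) that took
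$y^{i}$ below $\alpha$. On that interval $f^{i}\geq-2\alpha$, so
$$
y^{i}_{t}\geq\alpha-2\alpha/8-\alpha/4=\alpha/2 .
$$
Thus $y^{i}\geq\alpha/2$ throughout $I_{l}$. By \eqref{5.1} and
\eqref{5.2}, at those times in $I_{l}$ at which $y^{j}<2\alpha$,
$$
f^{j}\geq\gamma\sqrt{\alpha/2}-4\alpha=16\alpha .
$$
If $y^{j}<2\alpha$ on all of $I_{l}$, we get
$y^{j}_{(l+1)/8}\geq16\alpha/8-\alpha/4\geq\alpha$. Otherwise either
$y^{j}_{(l+1)/8}\geq2\alpha$, or we integrate from the last jump that took
$y^{j}$ below $2\alpha$ and get
$y^{j}_{(l+1)/8}\geq2\alpha-\alpha/4$. The lemma is proved.\qed

Now fix $n$ so large that Lemma \ref{l5.1} applies and
$3\sqrt q\leq16^{-4}$. We prove (i) and (ii) by the contour argument of
oriented percolation (cf. Section 10 of \cite{Du}), which only needs the
bound of Lemma \ref{l5.2}.

Let $\bL$ be the set of $(i,l)\in\bZ^{2}$ with a fixed parity of $i+l$. We
call $(i,l)\in\bL$, $l\geq0$, {\em closed\/} if it is occupied and at
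least one of the points $(i\pm1,l+1)$ belongs to the system and is vacant.
By Lemma \ref{l5.3}, one of the three points $(i,l)$, $(i\pm1,l)$ is then
bad. Each point plays this role for at most two points of $\bL$. By Lemma
\ref{l5.2}, $r$ given points of $\bL$ are all closed with probability at
most $3^{r}q^{r/2}\leq16^{-4r}$.

Attach to each $(i,l)\in\bL$ the diamond
$\{(z_{1},z_{2}):|z_{1}-i|+|z_{2}-l|\leq1\}$. These diamonds tile the
plane. Consider a directed path along their edges that repeats no edge.
We call it a {\em barrier\/} if at least half of its steps go to the
right, and the diamond below each such step has a closed center. Each
diamond lies below just two edges. So a given path with $s$ steps is a
barrier only if at least $s/4$ specified points are closed. At most
$4^{s}$ paths with $s$ steps start at a given vertex. Therefore
\begin{equation}\label{5.3}
P(\text{a barrier with $s$ steps starts at a given vertex})\leq4^{-s}.
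\end{equation}

{\em Proof of (i)\/}. Choose the parity so that $z=(i,8T)\in\bL$, and
suppose that $z$ is vacant. Let $\cC$ be the set of points that can be
reached from $z$ by steps $(j,l)\to(j\pm1,l-1)$ through vacant points. All
points with $l=0$ are occupied, so $\cC$ is finite.

Consider the edges that separate a diamond of $\cC$ from a diamond not in
$\cC$, and direct each of them so that $\cC$ is on its left. If such an
edge goes to the right, the point above it is in $\cC$ and the point below
it is not. The lower point is then occupied, and hence closed. At every
vertex the numbers of incoming and outgoing edges are equal. So there is a
directed cycle through the top vertex of the diamond of $z$. Exactly half
of its steps go to the right, and thus it is a barrier. By \eqref{5.3},
$$
P(z\text{ is vacant})\leq\sum_{s\geq4}4^{-s}<1/2 .
$$

{\em Proof of (ii)\/}. If we replace $\eta_{t}$ with $\sigma_{t}$ for
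$t\geq\tau$, the coupling remains causal. So it suffices to estimate the
probability that all points $(i,8T)$, $1\leq i\leq L$, are vacant. We work
in the strip $1\leq z_{1}\leq L$. Let $\cC$ consist of the points of $\bL$
with $l\geq8T$ and of the points that can be reached from the row $l=8T$
as above.

Direct the boundary edges of $\cC$ lying in the strip as before. Again,
the point below each edge going to the right is closed. The numbers of
incoming and outgoing edges are equal at each vertex inside the strip.
Since $\cC$ contains no points with $l\leq0$, each line $z_{1}=j+1/2$,
$1\leq j<L$, is crossed once more to the right than to the left.
Consequently there is a directed path from the left side of the strip to
its right side. It is a barrier with at least $L-1$ steps, and it starts
at one of at most $8T+1$ vertices. By \eqref{5.3}, the probability in
question is at most
$$
(8T+1)\sum_{s\geq L-1}4^{-s}\leq(8T+1)4^{2-L}.
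$$

{\em Proof of (iii)\/}. We use the resampling argument from the theory of
filtrations (cf. \cite{ES}). Suppose that the stationary dynamics
$\sigma_{t}$ is strong with respect to $\xi$. For an integer $T\geq1$ let
$\xi^{-}$ and $\xi^{+}$ be the increments of $\xi$ before and after time
$-T$. They are independent random elements of standard Borel spaces. There
are measurable $F,G$ such that (a.s.)
$$
(\sigma_{t})_{t\geq-T}=F(\xi^{-},\xi^{+}),\qquad\sigma_{-T}=G(\xi^{-}).
$$
The law $\mu$ of $G(\xi^{-})$ is symmetric. So, after enlarging the
probability space, we can find $\tilde\xi^{-}$ with the same law as
$\xi^{-}$ such that $G(\tilde\xi^{-})=-G(\xi^{-})$ and the pair
$(\xi^{-},\tilde\xi^{-})$ is independent of $\xi^{+}$. Put
$$
(\eta_{t})_{t\geq-T}=F(\tilde\xi^{-},\xi^{+}).
$$

Let $\cF_{t}$ be generated by $\xi^{-}$, $\tilde\xi^{-}$, and the
increments of $\xi$ on $[-T,t]$. For a function of $(\xi^{-},\xi^{+})$ or
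of $(\tilde\xi^{-},\xi^{+})$, conditioning on $\cF_{t}$ amounts to
integrating out the increments after time $t$. Hence the compensated jump
counts of both $\sigma$ and $\eta$ are $\cF_{t}$-martingales. Thus
$(\sigma,\eta)$ is a causal coupling started at time $-T$ from opposite
configurations. By (i),
\begin{equation}\label{5.4}
\sum_{x\in V_{0}}P(\sigma^{x}_{0}\ne\eta^{x}_{0})\geq\alpha n/2 .
\end{equation}
On the other hand, $(\sigma^{x}_{0},\xi^{+})$ and $(\eta^{x}_{0},\xi^{+})$
have the same law. Therefore
$$
E|\sigma^{x}_{0}-\eta^{x}_{0}|\leq
2E\big|\sigma^{x}_{0}-E(\sigma^{x}_{0}\mid\xi^{+})\big|.
$$
As $T\to\infty$, the $\sigma$-fields generated by $\xi^{+}$ increase to
the one generated by all increments of $\xi$, and $\sigma_{0}$ is
measurable with respect to its completion. By the martingale convergence
theorem the right-hand side tends to zero. This contradicts \eqref{5.4},
and the theorem is proved.\qed

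\end{document}
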